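\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Domain-wall free energy across the Nishimori point\\
of the 2D $\pm J$ random-bond Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nishimori point of the 2D $\pm J$ random-bond Ising model is located numerically from the domain-wall free energy $d_L$ on cylinders of width $L$. We prove, without any scaling assumption, that $d_L$ has a single threshold $p_c$ on the Nishimori line: it grows linearly in $L$ for $p<p_c$ and at most logarithmically for every $p>p_c$. The half-moment version of $d_L$ is at most $(6+o(1))\ln L$ at $p_c$ itself. In annuli it is bounded on most scales, and the associated tension vanishes continuously at $p_c$. These results concern the existence and nature of the threshold. They do not improve the numerical values of $p_c$, the exponents or the central charge, and they do not determine the universality class.
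\end{abstract}

\maketitle

Critical points governed by strong disorder are known mostly through simulations. Even in two dimensions, the finite-size scaling on which these simulations rely has seldom been derived from the lattice model. The Nishimori point is a prominent case, not least because it is also the optimal error threshold of the toric code \cite{DKLP}.

Consider Ising spins on a square lattice whose bonds are independently antiferromagnetic with probability $p\le 1/2$ and ferromagnetic with probability $q=1-p$. We take the energy to be the number of unsatisfied bonds. The Nishimori line \cite{N} is then
\begin{equation}
{\rm e}^{\beta}=q/p ,
\end{equation}
and we stay on it throughout. Disorder averages are written $[\cdots]$.

Following McMillan \cite{MM}, Honecker, Picco and Pujol \cite{HPP} compared the partition functions $Z^{(p)}$ and $Z^{(a)}$ of an $L\times N$ cylinder with periodic and antiperiodic boundary conditions. Their observable and its half-moment version are
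\begin{align}
d_L&=\lim_{N\to\infty}\frac LN\,\Big[\ln \frac{Z^{(p)}}{Z^{(a)}}\Big],\\
b_L&=-\lim_{N\to\infty}\frac LN\,\ln\Big[\sqrt{Z^{(a)}/Z^{(p)}}\,\Big].
\end{align}
Jensen's inequality gives $d_L\ge 2b_L$. From the crossings of $d_L$ they obtained $p_c=0.1094(2)$. Their exponents and central charge at this point then ruled out percolation numerically. Merz and Chalker \cite{MC} studied general moments of such ratios. The most precise values we know of, $p_c=0.1092212(4)$, $1/\nu=0.652(2)$ and $\eta=0.1786(6)$, are due to Wan, Dai and Zhu \cite{WDZ}, who also observe a scale-invariant distribution of the wall free energy.

The rigorous results we know of apply far from this point. Peierls arguments give order at small $p$ \cite{HM,DKLP}, and a comparison with percolation gives disorder for $p>(2-\sqrt2)/4$ \cite{IP}. Recent theorems on the phase boundary concern mean-field models and decorated lattices \cite{Pei}. We know of no published bound on the growth of $d_L$ between the two regimes. There could be a range of $p$ with $d_L\sim L^\theta$, $0<\theta<1$, or the tension could jump to zero. A nontrivial stiffness exponent is indeed believed to govern the low-temperature part of the phase boundary \cite{PMMF}.

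In this letter we exclude such a range, and we exclude a jump of the half-moment tension. Put
\begin{align}
\ell_L&=\frac{2L}{L-1}\ln(16L^3),\\
M(p)&=1+\frac{1}{2p_c(p-p_c)} .
\end{align}

\emph{Theorem.} There is a number $p_c\in(0,1/4]$ with the following properties, for $L\ge3$.

{\it i)} For each $p<p_c$ there is $\tau>0$ such that $d_L\ge 2b_L\ge\tau L$ for all large $L$.

{\it ii)} For $p\ge p_c$ one has $b_L\le \ell_L$.

{\it iii)} For $p>p_c$ one has $d_L\le M(p)\,\ell_L$.

{\it iv)} As $\delta=p_c-p\downarrow0$,
\begin{equation}
\limsup_{L\to\infty}\frac{b_L}{L}=O\big(\delta\sqrt{\ln(1/\delta)}\big).
\label{widom}
\end{equation}

{\it v)} Fix an integer $K\ge2$. Let $g_j=[\sqrt{Z^{(a)}/Z^{(p)}}]$ for the square annulus with radii $K^j$ and $K^{j+1}$ and free boundaries. For $p\ge p_c$ and all $k\ge1$,
\begin{equation}
\frac1k\sum_{j=0}^{k-1}\ln\frac1{g_j}\le \ln K+\frac{\ln 8}{k}.
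\label{annuli}
\end{equation}
For $p>p_c$ the mean free energies $[\ln(Z^{(p)}/Z^{(a)})]$ of these annuli obey the same bound multiplied by $M(p)$.

The proof adapts two known tools. One is the path switching of Griffiths, Hurst and Sherman \cite{GHS}, used for a finite-size criterion in the manner of Simon and Lieb \cite{SL}. As in localization theory \cite{ASFH}, the criterion is applied to a fractional moment. The other is reverse hypercontractivity \cite{RH}, in the way Liu, van Handel and Verd\'u use it for hypothesis testing \cite{LHV}. We prove the versions we need.

First, we pass to the dual lattice. Let $H$ be a finite connected graph, possibly with multiple edges and loops. Let $\xi$ contain each edge independently with probability $p$. Sets are added modulo two, and $\partial\xi$ is the set of vertices of odd degree in $\xi$. Write $P_H(s)={\rm Prob}(\partial\xi=s)$, which is positive for every even set $s$. For distinct vertices $a,b$ define
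\begin{align}
R^{ab}_H(s)&=P_H(s+a+b)/P_H(s),\\
F_H(a,b)&=\big[(R^{ab}_H)^{1/2}\big]\nonumber\\
&=\sum_s\sqrt{P_H(s)P_H(s+a+b)},\\
D_H(a,b)&=\big[-\ln R^{ab}_H\big].
\end{align}
Thus $F_H$ is the Bhattacharyya overlap of the laws of $\partial\xi$ and $\partial\xi+a+b$, and $D_H$ is their relative entropy. Loops affect neither.

If $H$ is the dual of a planar Ising graph and $\xi$ is the set of antiferromagnetic bonds, the possible sets of unsatisfied bonds are exactly those $\zeta$ with $\partial\zeta=\partial\xi$. Each arises from two spin configurations and has weight $(p/q)^{|\zeta|}$. Hence
\begin{equation}
Z=2q^{-|E(H)|}P_H(\partial\xi),
\end{equation}
as in \cite{DKLP}. So $R_H^{ab}$ is the factor by which $Z$ changes when the bonds along a path from $a$ to $b$ are reversed.

The dual $H_N$ of the cylinder with free ends is $\mathbb Z_L\times\{0,\dots,N\}$, with ring $0$ collapsed to a vertex $u$ and ring $N$ collapsed to a vertex $v$. Then $Z^{(a)}/Z^{(p)}=R^{uv}_{H_N}$.

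Two elementary properties will be used repeatedly.

(A) \emph{Identifying vertices or adding edges cannot decrease $F$ or increase $D$,} provided $a$ and $b$ stay distinct. Indeed, the new boundary is a linear image of the old one plus an independent term. The same stochastic map therefore acts on both laws, and the data-processing inequality applies. Raising $p$ has the same effect, since it amounts to flipping edges independently.

(B) \emph{If $H$ consists of two pieces sharing a single vertex $c$, with $a$ in one and $b$ in the other, then}
\begin{equation}
F_H(a,b)=F_{H_1}(a,c)\,F_{H_2}(c,b),
\end{equation}
\emph{and $D$ is additive.} By parity, $\partial\xi$ determines the boundaries of $\xi$ in the two pieces, and these are independent.

Collapsing an intermediate ring shows that $D_{H_N}(u,v)$ and $-\ln F_{H_N}(u,v)$ are superadditive in $N$. Comparison with a single path shows that both are $O(N)$. The limits defining $d_L$ and $b_L$ therefore exist, and they are nonincreasing in $p$.

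The next inequality holds in spite of frustration. We write $H/S$ for the graph in which the vertex set $S$ is collapsed to one vertex, also called $S$.

\emph{Lemma 1.} If $a\notin S$, then
\begin{equation}
F_{H/S}(a,S)\le\sum_{y\in S}F_H(a,y).
\label{switch}
\end{equation}

To prove it, fix an even set $s$. Let $W$ and $W_a$ be the probabilities that $\partial\xi$ agrees outside $S$ with $s$ and with $s+a$, respectively. The ratio $R^{aS}_{H/S}$ equals $W_a/W$.

Consider pairs of edge sets $(\zeta,\zeta')$ such that $\partial\zeta$ agrees with $s+a$ outside $S$ and $\partial\zeta'=s$. Their total weight is $W_aP_H(s)$. The only odd vertex of $\zeta+\zeta'$ outside $S$ is $a$. So $\zeta+\zeta'$ contains a path $\gamma$ from $a$ to some $y\in S$, which we choose by a fixed rule depending only on $\zeta+\zeta'$. Now map
\begin{equation}
(\zeta,\zeta')\mapsto(\zeta+\gamma,\zeta'+\gamma).
\end{equation}
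The sum of the two sets is unchanged, so the map is injective. Each edge of $\gamma$ passes from one set to the other, so the weight is unchanged too. In the image, the first boundary agrees with $s$ outside $S$, and the second equals $s+a+y$. Consequently
\begin{equation}
W_a\,P_H(s)\le W\sum_{y\in S}P_H(s+a+y).
\end{equation}
In other words, $R^{aS}_{H/S}\le\sum_yR^{ay}_H$ for every realization of the disorder. Taking square roots, using their subadditivity, and averaging gives (\ref{switch}).

We can now define the threshold. Let $B_n$ consist of the edges of $\mathbb Z^2$ with an endpoint in the interior $\{1-n,\dots,n-1\}^2$. Let $\partial_n$ be the set of its $8n-4$ remaining vertices, and put
\begin{equation}
f_n=F_{B_n/\partial_n}(0,\partial_n),\qquad w_n=8nf_n .
\end{equation}
The quantity $f_n$ is a local fidelity correlator in the sense of \cite{DLW}. It is continuous and nondecreasing in $p$.

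Suppose that $H$ contains a box $x+B_n$ whose interior vertices have no other edges. Suppose also that $v$ lies outside the box and that the graph $H^\circ$ obtained by deleting the interior is connected. Write $S=x+\partial_n$. Using (A), (B), Lemma 1 and (A) again, we find
\begin{align}
F_H(x,v)&\le F_{H/S}(x,v)=f_n\,F_{H^\circ/S}(S,v)\nonumber\\
&\le f_n\sum_{y\in S}F_{H^\circ}(y,v)\nonumber\\
&\le w_n\max_{y\in S}F_H(y,v).
\label{criterion}
\end{align}
This suggests the definition
\begin{equation}
p_c=\sup\{p\le1/2:\ w_n(p)<1\text{ for some }n\}.
\end{equation}

Since $f_1\to0$ as $p\to0$, we have $p_c>0$. For the upper bound, apply (\ref{criterion}) in $B_m/\partial_m$ with $m>n$, and collapse everything outside the interior of $y+B_{m-n}$. This gives $f_m\le w_nf_{m-n}$, so $f_m\to0$ for $p<p_c$.

On the other hand, $\xi$ can be sampled by marking each edge with probability $2p$ and keeping each marked edge with probability $1/2$. Given the marks, the two laws compared by $f_m$ coincide whenever a marked path joins $0$ to $\partial_m$. The overlap is jointly concave, so $f_m$ is at least the probability of such a path. This stays bounded away from zero for $2p>1/2$ \cite{Kesten}. Hence $p_c\le1/4$.

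By continuity, the condition $w_n<1$ is open in $p$. Therefore
\begin{equation}
f_n\ge\frac1{8n}\qquad\text{for all } n\ge1 \text{ and } p\ge p_c ,
\label{lower}
\end{equation}
including at $p_c$ itself.

We turn to {\it i)}. For $p<p_c$ choose $n$ with $w_n<1$, and let $L\ge2n+2$. Consider cylinders of any length in which only the last ring is collapsed, to a vertex $v$. Let $\psi_j\le1$ be the supremum of $F(x,v)$ over these cylinders and over all $x$ at least $j$ rings from $v$.

By (A), we may lengthen the cylinder at its other end until the box around $x$ fits. Then (\ref{criterion}) gives $\psi_j\le w_n\psi_{j-n}$ for $j>n$. Lemma 1, with $S$ the ring $0$, yields
\begin{equation}
F_{H_N}(u,v)\le L\psi_N\le L\,w_n^{\lceil N/n\rceil-1}.
\end{equation}
Thus $b_L\ge (L/n)\ln(1/w_n)$, which proves {\it i)}.

For {\it ii)} we build a long wall from short ones. Let $p\ge p_c$. By (\ref{lower}) and Lemma 1, some $y\in\partial_n$ satisfies $F_{B_n}(0,y)\ge(8n)^{-2}$. After a rotation, we may assume that $y$ has first coordinate $n$.

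Let $T_n$ consist of the edges of $B_n$ with an endpoint of positive first coordinate. Let $S$ be the set of its $2n-1$ vertices with first coordinate zero. Collapsing all vertices of $B_n$ with first coordinate at most zero produces $T_n/S$, up to loops. By (A) and Lemma 1, there is therefore some $a\in S$ with
\begin{equation}
F_{T_n}(a,y)\ge\frac1{128n^3}.
\label{tile}
\end{equation}

Reflect $T_n$ successively in the lines with first coordinate $n,2n,\dots$, to obtain $k$ copies. They are edge-disjoint, because $T_n$ has no edges along its two end lines. Consecutive copies share an image of $y$ or of $a$, alternately.

Now glue the copies only at these marked points. For $L\ge2n$, the graph $H_{kn}$ is obtained from this chain by identifying vertices and adding edges, with the two ends of the chain going to $u$ and $v$. Properties (A) and (B) give $F_{H_{kn}}(u,v)\ge F_{T_n}(a,y)^k$, that is,
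\begin{equation}
b_L\le\frac Ln\,\ln\frac1{F_{T_n}(a,y)} .
\label{chain}
\end{equation}
This last inequality holds at every $p$. Taking $n=\lfloor L/2\rfloor$ and inserting (\ref{tile}) proves {\it ii)}.

A half moment could be dominated by rare samples, so {\it ii)} does not by itself control the quenched average $d_L$. The following lemma shows that it does after an arbitrarily small increase of $p$.

\emph{Lemma 2.} Let $0<p<p'\le1/2$ and $\kappa=2p(p'-p)$. On any graph,
\begin{equation}
D_H(a,b)\big|_{p'}\le\Big(1+\frac1\kappa\Big)\ln\frac1{F_H(a,b)\big|_p}.
\label{sprinkle}
\end{equation}

For the proof, let $\omega$ contain each edge independently with probability $\epsilon=(p'-p)/(1-2p)\le1/2$. Then $\xi+\omega$ has density $p'$. For a positive function $\phi$ of edge sets, let $T\phi(\xi)$ be the average of $\phi(\xi+\omega)$ over $\omega$. We claim that
\begin{equation}
\big[(T\phi)^{-\kappa}\big]_p\le\exp\big(-\kappa\,[\ln\phi]_{p'}\big).
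\label{rhc}
\end{equation}

For a single edge, normalize $\phi(0)=1$ and $\phi(1)={\rm e}^\lambda$. Put $X=\ln T\phi$ and
\begin{equation}
G(\lambda)=\ln(1-\epsilon+\epsilon{\rm e}^\lambda)-\epsilon\lambda\ge0 .
\end{equation}
Direct calculation gives
\begin{align}
[X]_p-p'\lambda&=qG(\lambda)+pG(-\lambda)\nonumber\\
&\ge p\ln\big(1+2\epsilon(1-\epsilon)(\cosh\lambda-1)\big).
\end{align}
The two values of $X$ differ by an amount $\rho\le\min(|\lambda|,h)$, where $h=\ln((1-\epsilon)/\epsilon)$. In particular,
\begin{equation}
\epsilon(1-\epsilon)\rho^2\le\frac{(h/2)^2}{\cosh^2(h/2)}\le1 .
\end{equation}
We use $2(\cosh\lambda-1)\ge\rho^2$, the bound $\ln(1+t)\ge t/2$ on $[0,1]$, and $\epsilon(1-\epsilon)\ge(p'-p)/2$. These give
\begin{equation}
[X]_p-p'\lambda\ge\tfrac12\,p\,\epsilon(1-\epsilon)\rho^2\ge\kappa\rho^2/8 .
\end{equation}
Hoeffding's lemma states that $\ln[{\rm e}^{-\kappa X}]\le-\kappa[X]+\kappa^2\rho^2/8$. The right side is at most $-\kappa p'\lambda$, which is (\ref{rhc}) for one edge.

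For several edges, let $T'$ act on all edges but the first. Averaging over the first edge bounds $(T\phi)^{-\kappa}$ by
\begin{equation}
\big(T'\phi(0,\cdot)\big)^{-\kappa(1-p')}\big(T'\phi(1,\cdot)\big)^{-\kappa p'} .
\end{equation}
H\"older's inequality for the remaining average, followed by induction, proves (\ref{rhc}).

Let now $P,R$ refer to density $p$ and $P',R'$ to density $p'$. Choose $\phi(\zeta)=1/R'(\partial\zeta)$, so that $[\ln\phi]_{p'}=D'$, the left side of (\ref{sprinkle}). The function $T\phi$ depends only on $\partial\xi$, and
\begin{equation}
[R\,T\phi]_p=\sum_sP'(s+a+b)\,\frac{P'(s)}{P'(s+a+b)}=1 .
\end{equation}
With $r=\kappa/(1+\kappa)$, H\"older's inequality and (\ref{rhc}) give
\begin{equation}
[R^r]_p\le[R\,T\phi]_p^{\,r}\,\big[(T\phi)^{-\kappa}\big]_p^{1-r}\le{\rm e}^{-rD'} .
\end{equation}
The substitution $s\to s+a+b$ gives the symmetry $[R^r]=[R^{1-r}]$ of Merz and Chalker \cite{MC}. Together with the Cauchy--Schwarz inequality, it implies $[R^{1/2}]\le[R^r]$. Hence $F\le{\rm e}^{-rD'}$, which is (\ref{sprinkle}).

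The constant in Lemma 2 does not depend on the graph. Applying it to $H_N$ with densities $p_c<p$ gives $d_L(p)\le M(p)\,b_L(p_c)$. With {\it ii)}, this proves {\it iii)}.

Next we approach $p_c$ from below, by a change of measure of the type introduced by Chayes, Chayes, Fisher and Spencer \cite{CCFS}. Let $P$ and $P_c$ be the laws of $\partial\xi$ on $T_n$ at $p=p_c-\delta$ and at $p_c$. Put $\varrho=P_c/P$, and let a bar denote the shift $s\to s+a+y$. Two applications of the Cauchy--Schwarz inequality give
\begin{align}
F_{p_c}^2&=\Big(\sum_s\sqrt{P\bar P}\sqrt{\varrho\bar\varrho}\Big)^2
\le F_p\sum_s\sqrt{P\bar P}\,\varrho\bar\varrho\nonumber\\
&\le F_p\sum_sP\varrho^2 .
\end{align}
The last sum can only increase if it is evaluated for $\xi$ instead of $\partial\xi$. Since $T_n$ has at most $4n^2$ edges, it is at most $(1+\delta^2/pq)^{4n^2}$. Combining this with (\ref{tile}) at $p_c$ and (\ref{chain}) at $p$, we obtain for $L\ge2n$
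\begin{equation}
\frac{b_L}{L}\le\frac{2\ln(128n^3)}{n}+\frac{4n\delta^2}{pq}.
\end{equation}
The choice $n=\lceil\delta^{-1}\sqrt{\ln(1/\delta)}\,\rceil$ proves {\it iv)}.

Finally, we treat the annuli. The dual of the $j$th annulus consists of the edges of $B_{K^{j+1}}$ that are not in $B_{K^j}$, with its inner and outer boundaries each collapsed to a vertex. In $B_{K^k}/\partial_{K^k}$, collapse each $\partial_{K^j}$ separately. The result is a chain formed by the innermost box and these $k$ graphs. By (\ref{lower}), (A) and (B),
\begin{equation}
\frac1{8K^k}\le f_{K^k}\le\prod_{j=0}^{k-1}g_j ,
\end{equation}
which is (\ref{annuli}). Applying Lemma 2 to each annulus gives the statement for $p>p_c$. This completes the proof of the theorem.

Three consequences bear on the numerical work. The first is that all terms in (\ref{annuli}) are nonnegative. For any $\Lambda>1$, we therefore have $g_j\ge K^{-\Lambda}$ on a set of scales $j$ of lower density at least $1-1/\Lambda$. Since $[R]=1$, the Paley--Zygmund inequality then gives
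\begin{equation}
{\rm Prob}\Big(\ln\frac{Z^{(p)}}{Z^{(a)}}\le\ln(4K^{2\Lambda})\Big)\ge\frac14K^{-2\Lambda}
\end{equation}
on these scales. At $p_c$, arbitrarily long walls thus cost a bounded free energy with a probability bounded away from zero. This is a one-sided form of the scale invariance assumed in \cite{HPP} and observed in \cite{WDZ}.

The second is that finite-size estimates of the threshold converge. For any $0<\theta<1$, let $p_L=\sup\{p:d_L(p)\ge L^\theta\}$. By {\it i)} and {\it iii)}, $p_L\to p_c$, and $p_L\le p_c+O(L^{-\theta}\ln L)$.

The third concerns exponents. By (\ref{lower}), the half moment of the disorder operator has scaling dimension at most one at $p_c$, if that dimension exists. By (\ref{widom}), if the half-moment tension vanishes as a power of $p_c-p$, that power is at least one.

In summary, the wall free energy of the $\pm J$ model passes from linear to at most logarithmic growth at a single concentration, and the half-moment tension vanishes there continuously. This falls short of the numerical picture in several respects. We have not removed the logarithm on the cylinder, and at $p_c$ itself we bound $b_L$ but not $d_L$. We have not shown that $d_L\to0$ for $p>p_c$, so a critical phase with bounded $d_L$ is not excluded. Our $p_c$ is the domain-wall threshold, and we have not proved that the magnetization vanishes at the same point. The values of $\nu$, of the exponents $\eta_n$ and of the central charge remain numerical results.

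\begin{thebibliography}{99}
\bibitem{DKLP} E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill, J.\ Math.\ Phys.\ {\bf 43}, 4452 (2002).
\bibitem{N} H.~Nishimori, Prog.\ Theor.\ Phys.\ {\bf 66}, 1169 (1981).
\bibitem{MM} W.~L.~McMillan, Phys.\ Rev.\ B {\bf 29}, 4026 (1984).
\bibitem{HPP} A.~Honecker, M.~Picco and P.~Pujol, Phys.\ Rev.\ Lett.\ {\bf 87}, 047201 (2001); cond-mat/0010143.
\bibitem{MC} F.~Merz and J.~T.~Chalker, Phys.\ Rev.\ B {\bf 66}, 054413 (2002); cond-mat/0201137.
\bibitem{WDZ} Z.-Q.~Wan, X.-D.~Dai and G.-Y.~Zhu, arXiv:2511.02907.
\bibitem{HM} T.~Horiguchi and T.~Morita, J.\ Phys.\ A {\bf 15}, L75 (1982).
\bibitem{IP} E.~Abbe and E.~Boix-Adser\`a, Ann.\ Appl.\ Probab.\ {\bf 30}, 1066 (2020); Y.~Polyanskiy and Y.~Wu, Math.\ Stat.\ Learn.\ {\bf 3}, 1 (2020).
\bibitem{Pei} Y.~R.~Pei, arXiv:2609.37479.
\bibitem{PMMF} A.~Pandey, A.~Mahadevan, A.~A.~Middleton and D.~S.~Fisher, arXiv:2603.02308.
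\bibitem{GHS} R.~B.~Griffiths, C.~A.~Hurst and S.~Sherman, J.\ Math.\ Phys.\ {\bf 11}, 790 (1970); M.~Aizenman, Commun.\ Math.\ Phys.\ {\bf 86}, 1 (1982).
\bibitem{SL} B.~Simon, Commun.\ Math.\ Phys.\ {\bf 77}, 111 (1980); E.~H.~Lieb, {\it ibid.} {\bf 77}, 127 (1980).
\bibitem{ASFH} M.~Aizenman, J.~H.~Schenker, R.~M.~Friedrich and D.~Hundertmark, Commun.\ Math.\ Phys.\ {\bf 224}, 219 (2001).
\bibitem{RH} C.~Borell, Math.\ Z.\ {\bf 180}, 225 (1982); E.~Mossel, K.~Oleszkiewicz and A.~Sen, Geom.\ Funct.\ Anal.\ {\bf 23}, 1062 (2013).
\bibitem{LHV} J.~Liu, R.~van Handel and S.~Verd\'u, arXiv:1812.10129.
\bibitem{DLW} F.~Divi, L.~A.~Lessa and C.~Wang, arXiv:2605.28967.
\bibitem{Kesten} H.~Kesten, Commun.\ Math.\ Phys.\ {\bf 74}, 41 (1980).
\bibitem{CCFS} J.~T.~Chayes, L.~Chayes, D.~S.~Fisher and T.~Spencer, Phys.\ Rev.\ Lett.\ {\bf 57}, 2999 (1986).
\end{thebibliography}

\end{document}
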